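\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\kur}{\widetilde{\delta}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gal}{\mathrm{Gal}}
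\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Dcr}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title[Divisibility of Kurihara numbers]{On the exact divisibility of Kurihara numbers and the main conjecture for modular forms of any weight and level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (Primary); 11F67 (Secondary)}
\keywords{Iwasawa main conjecture, Kato's Euler systems, Kurihara numbers, modular symbols, Tamagawa numbers}

\begin{abstract}
Let $f$ be a newform of any weight $k\geq 2$, level and character, and let $p$ be an odd prime at which its residual representation is irreducible. We compute the valuations of the Kurihara numbers of $f$ at every critical integer. The answer has three terms: the length of a Selmer group, a sum of Tamagawa exponents, and the defect of Kato's main conjecture at the trivial character. The exponent at $p$ is defined by universal norms and can be positive at a good prime. In particular, the numerical criterion of Kim--Kim--Sun for the main conjecture needs no local hypothesis, and it is both necessary and sufficient whenever there is a Kolyvagin prime of the required level with non-trivial Frobenius.
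\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Kurihara numbers \cite{Kur} are finite sums of modular symbols weighted by discrete logarithms. C.-H.~Kim, M.~Kim and Sun \cite[Theorem 1.1]{KKS} proved that one such number being a unit implies Kato's main conjecture and the indivisibility of a derived class of Kato's Euler system. Their theorem concerns newforms of weight two and level prime to $p$ with large residual image. It also assumes three local conditions, called (NA), (Tam) and ($N$-imp).

For elliptic curves much more is now known. Sakamoto \cite{Sak} and Kim \cite{Kim1} proved converses, and Angurel \cite{Ang} treated twists by Dirichlet characters. Kim conjectured that the least valuation of a Kurihara number is that of the product of the Tamagawa numbers. Extending \cite{BCGS}, Castella and Sano \cite{CS} showed that this is equivalent to the main conjecture for every reduction type, provided that $p>3$, the mod $p$ representation is surjective, and the Manin constant is prime to $p$. Kurihara and Sakamoto \cite{KS} relate the individual Kurihara numbers of an elliptic curve at a good prime to Selmer groups.

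For general newforms the picture is incomplete. A criterion in higher weight is given in \cite{Kim2} under additional hypotheses. In arbitrary weight and level, Kim \cite{Kim3} describes Selmer groups by \emph{differences} of valuations of Kurihara numbers. The least valuation itself, which he calls the analytic fudge factor, remains conjectural there. Sakamoto and Kurihara \cite{SK} compute the divisibility of the \emph{Kolyvagin systems} attached to Euler systems for general representations with large image. To pass from these classes to modular symbols one must compare a period with the integral image of the dual exponential map. In general neither a formal group nor Fontaine--Laffaille theory is available for this.

We make this comparison and deduce an exact formula. It holds for all weights, levels, characters and critical integers, and it includes $p=3$.

\subsection{The statements}
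Let $p$ be an odd prime, let $f=\sum a_n\mathsf{q}^n\in S_k(\Gamma_1(N),\psi)$ be a newform with $k\geq2$, and fix an integer $1\leq r\leq k-1$. Any power of $p$ may divide $N$. Let $L/\Q_p$ be a finite extension containing the $a_n$, with ring of integers $\cO$, uniformizer $\lambda$, residue field $\F$ and valuation $v(\lambda)=1$. With the cohomological conventions of \cite{Kato}, put
\[
V=V_{\overline f}(k-r),\qquad V'=V^*(1)\simeq V_f(r).
\]
Let $T\subset V$ be a stable lattice, $T'=T^*(1)$ and $\Tb=T/\lambda T$. \emph{We assume throughout that $\Tb$ is absolutely irreducible.} Let $\Sigma$ be the set of primes dividing $Np$, and $\cN$ the set of square-free positive integers prime to $Np$.

\subsubsection{Kurihara numbers}
For $x\in\Q$ put
\[
L(f,x,r)=\frac{(-2\pi i)^r}{(r-1)!}\int_x^{i\infty}f(z)(z-x)^{r-1}dz,\qquad [x]=\frac{L(f,x,r)+L(f,-x,r)}{2\Omega}.
\]
We choose the period $\Omega$ so that the symbols $[a/n]$ with $n\in\cN$ lie in $\cO$ and are not all divisible by $\lambda$. (They do not all vanish; this is reproved in \S\ref{ss:period}.)

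A prime $\ell\notin\Sigma$ is a \textbf{Kolyvagin prime of level $m$} if $\ell\equiv\psi(\ell)\equiv1$ and $a_\ell\equiv2\pmod{\lambda^m}$. It is \textbf{regular} if $\Fr_\ell$ acts non-trivially on $\Tb$. Let $\cN_m$ be the set of square-free products of Kolyvagin primes of level $m$. Such a product is regular if all its prime factors are. Choosing primitive roots to define the logarithms $\log_\ell$, we put
\[
\kur_n=\sum_{a\in(\Z/n\Z)^\times}\Big[\frac an\Big]\prod_{\ell\mid n}\log_\ell(a)\in\cO/\lambda^m\qquad(n\in\cN_m).
\]
The zero element of $\cO/\lambda^m$ is given valuation $m$.

\subsubsection{The three terms}
Let $\Sel_n(T/\lambda^m)\subset\rH^1(\Q,T/\lambda^m)$ consist of the classes which vanish over $\Q_\ell(\mu_\ell)$ for $\ell\mid n$ and lie in the image of the Bloch--Kato group $\rH^1_f(\Q_q,T)$ at all other primes $q$.

For $q\in\Sigma$, let $U_q\subset\rH^1(\Q_q,T)$ consist of the classes which are corestrictions from $\rH^1_g(K,T)$ for every finite unramified $K/\Q_q$. Here $\rH^1_g=\rH^1$ if $q\neq p$. By Lemma \ref{lem:local}, $U_q$ has finite index in $\rH^1_f(\Q_q,T)$. Put
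\[
t_q=\len_\cO\rH^1_f(\Q_q,T)/U_q,\qquad t=\sum_{q\in\Sigma}t_q.
\]
For $q\neq p$ this is the usual Tamagawa exponent. At $p$, compare Kato's subgroup $\rH^1_{cf}$ in \cite{KatoH}.

Finally, let $\Lambda$ be the Iwasawa algebra over $\cO$ of the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$. Put $\mathbb{H}^i=\rH^i(\Z[1/Np],T\otimes\Lambda)$, and let $\bz_1\in\mathbb{H}^1$ be Kato's zeta element with the Euler factors at $\Sigma$ removed. Define the \textbf{defect} $h\in\mathrm{Frac}(\Lambda)^\times$, up to $\Lambda^\times$, by
\[
\chr_\Lambda(\mathbb{H}^1/\Lambda\bz_1)=h\cdot\chr_\Lambda(\mathbb{H}^2).
\]
Kato's main conjecture \cite[Conjecture 12.10]{Kato} for $(T,\Q_\infty/\Q)$ says that $h$ is a unit. We write $h(\mathbf 1)$ for the value of $h$ at the trivial character.

\subsubsection{Main Theorem}
\begin{thm}[Main Theorem]\label{thm:main}
Assume that $p$ is odd and $\Tb$ is absolutely irreducible. Then $h\in\Lambda$, and the following hold.
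\begin{enumerate}
\item Every $n\in\cN_m$ satisfies $v(\kur_n)\geq\min\{m,\,v(h(\mathbf 1))+t\}$. If $n$ is regular, then
\[
v(\kur_n)=\min\big\{m,\ v(h(\mathbf 1))+t+\len_\cO\Sel_n(T/\lambda^m)\big\}.
\]
\item If there is a regular Kolyvagin prime of level $m$, then $\Sel_n(T/\lambda^m)=0$ for some regular $n\in\cN_m$ with exactly $\dim_\F\Sel_1(\Tb)$ prime factors.
\item If $\kur_n\neq0$ in $\cO/\lambda^{t+1}$ for some $n\in\cN_{t+1}$, then the main conjecture holds. The converse is true if there is a regular Kolyvagin prime of level $t+1$.
\item Suppose that $\kur_n\neq0$ in $\F$ for some $n\in\cN_1$. Then the derived class $D_nz_n\in\rH^1(\Q(\mu_n),T)$ of Kato's Euler system is indivisible by $\lambda$ if and only if $\rH^0(\Q_q,T'/\lambda)=0$ for all $q\in\Sigma$.
\end{enumerate}
\end{thm}

The class $D_nz_n$ is recalled in \S\ref{ss:kato}. Letting $m$ grow, we obtain the following.

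\begin{cor}\label{cor}
We have $v([0])=v(h(\mathbf 1))+t+\len_\cO\rH^1_f(\Q,V/T)$, where both sides may be infinite. If the image of $G_{\Q(\mu_{p^\infty})}$ contains $\mathrm{SL}_2(\Z_p)$ in some basis of $T$, then
\[
\inf\{v(\kur_n): m\geq1,\ n\in\cN_m,\ \kur_n\neq0\}=t+v(h(\mathbf 1)).
\]
In that case the infimum equals $t$ if and only if the main conjecture holds.
\end{cor}

\begin{rem}
We do not prove the main conjecture itself, and we do not treat $p=2$ or reducible $\Tb$. The main conjecture is known in many cases; see \cite{SU,FW,CLW,Xu}. In each of them the formulas above hold with $v(h(\mathbf 1))=0$. None of these works is used in our proofs.
\end{rem}

\subsection{The main idea and the organization}
The theorem is reduced to an identity
\begin{equation}\label{eq:idea}
\theta_n=(\text{unit})\cdot h_n\cdot\Delta_n
\end{equation}
in a group ring. Here $\theta_n$ is a variant of the Mazur--Tate element, $h_n$ lifts $h(\mathbf 1)$, and $\Delta_n$ is the determinant of a Selmer complex in the sense of \cite{Nek}.

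In \S\ref{sec:setup} we show how to cancel Euler factors which are not units. In \S\ref{sec:kato} we construct $h_n$ by comparing Kato's Euler system with a determinantal one, as introduced in \cite{BS}. For large image such a comparison is made in \cite{SK}. To avoid that hypothesis we use cup products with tame characters and a commutator computation. This device appears in \cite{Xu}, which builds on \cite{Ope} and on work of Fan and Wan.

In \S\ref{sec:local} we find a de Rham lattice for which the dual exponential map is almost surjective on universal norms. In \S\ref{sec:symbols} we prove \eqref{eq:idea}. The main point is that this lattice matches $\Omega$, which we deduce from a bound for the $\mathsf q$-expansion of the Hodge--Tate map. In \S\ref{sec:proof} we compute the leading term of $\Delta_n$ and prove Theorem \ref{thm:main}. In \S\ref{sec:examples} we compute $t$ in examples.

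\section{Setup and remarks on the conditions in Theorem \ref{thm:main}}\label{sec:setup}
\subsection{Notation}
We replace $L$ by an unramified extension whenever convenient. Put
\[
P_q(X)=1-a_qq^{-r}X+\psi(q)q^{k-1-2r}X^2.
\]
By local-global compatibility this is $\det(1-\Fr_q^{-1}X\mid V'^{I_q})$ for $q\neq p$, and $\det(1-\varphi X\mid\Dcr(V'))$ for $q=p$. Let $P_q^0$ be the multiple of $P_q$ by a power of $\lambda$ which lies in $\cO[X]\smallsetminus\lambda\cO[X]$. Thus $P_q^0=P_q$ for $q\neq p$.

Let $H_n=\Gal(\Q(\mu_n)/\Q)=\{\sigma_a\}$, and let $G_n$ be its maximal $p$-quotient. Galois groups act on group rings and Iwasawa algebras through the inverse of the tautological character. We use Shapiro's lemma without comment. Tensor products of complexes are derived.

\subsection{Modular symbols}
For $n\in\cN$ put
\[
y_n=\frac1n\sum_{a\in\Z/n\Z}\Big[\frac an\Big]\otimes\zeta_n^{-a}\in\cO\otimes\Z[\mu_n].
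\]
As $n$ is square-free, $\zeta_n$ is a basis of $\Z[\mu_n]$ over $\Z[H_n]$. Write $y_n=\Theta_n\zeta_n$. If $\mathrm N_\ell$ is the norm element of $H_\ell$, then $\Z[\mu_{n/\ell}]=\mathrm N_\ell\Z[\mu_n]$. Hence
\begin{equation}\label{eq:theta}
n\Theta_n=\sum_{a\in(\Z/n\Z)^\times}\Big[\frac an\Big]\sigma_{-a}+\sum_{\ell\mid n}\mathrm N_\ell\Theta'_\ell,
\end{equation}
where the coefficients of $\Theta'_\ell$ are integral combinations of symbols with denominator $n/\ell$. Taking the least $n$ for which some $[a/n]$ is a unit, we see that some $y_n$ is indivisible by $\lambda$.

\subsection{Cancelling Euler factors}
\begin{lem}\label{lem:aux}
Some $g\in G_{\Q(\mu_{p^\infty})}$ fixes no non-zero vector of $\Tb$. Given $n\in\cN$, $q\in\Sigma$ and $j\geq1$, there is a prime $\ell\notin\Sigma$ such that $\ell\equiv1\pmod{np}$, $P_\ell(1)\in\cO^\times$, and $p^j$ divides the order of $q$ modulo $\ell$.
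\end{lem}
\begin{proof}
If there is no such $g$, every element of $G_{\Q(\mu_{p^\infty})}$ has eigenvalues $1$ and $\det$. This normal subgroup acts semisimply, so it fixes a non-zero vector by the Brauer--Nesbitt theorem. It then fixes all of $\Tb$, which contradicts absolute irreducibility.

Multiplying $g$ by inertia elements at the primes dividing $n$, we may assume that it fixes $\mu_n$. The $p$-power roots of $q$ generate an infinite extension of $\Q(\Tb,\mu_{np^\infty})$, so we may also assume that $g$ moves $q^{1/p^i}$ for some $i$. Take $\ell$ with Frobenius $g$ in $\Q(\Tb,\mu_{np^{i+j}},q^{1/p^i})$.
\end{proof}

Let $E$ be a finitely generated $\cO$-module. A family $(u_n)_{n\in\cN}$ in $E[H_n]$, or in $E[G_n]$, is a \textbf{norm system} if $u_{n\ell}$ projects to a unit multiple of $u_n$ whenever $\ell\equiv1\pmod n$ and $P_\ell(1)\in\cO^\times$.

\begin{lem}\label{lem:cancel}
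A norm system killed by a fixed product of operators $\sigma_q^d-1$, with $q\in\Sigma$ and $d\geq1$, is zero. If $\lambda E=0$, the same holds for a product of operators $Q(\sigma_q^{\pm1})$ with $0\neq Q\in\F[X]$.
\end{lem}
\begin{proof}
Each $Q$ divides some $X^i(X^d-1)$, so by induction it suffices to treat one operator $\sigma_q^d-1$. Fix $n$, and take $\ell$ as in Lemma \ref{lem:aux} with $j$ large. The element $\sigma_q^{d\#H_n}$ fixes $u_{n\ell}$ and is trivial at level $n$. So the projection of $u_{n\ell}$ is divisible by the order of this element. Thus $u_n$ is divisible by arbitrarily large powers of $p$.
\end{proof}

\subsection{Remarks on the conditions}
Conditions (NA) and ($N$-imp) of \cite{KKS} make certain Euler factors units, and Lemma \ref{lem:cancel} replaces them. Condition (Tam) is replaced by the term $t$. Their image condition, that the residual image contains $\mathrm{SL}_2(\F_p)$, gives regular Kolyvagin primes of level one by the Chebotarev theorem. The image condition in Corollary \ref{cor} gives them at all levels.

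The criterion can be applied without knowing $\Omega$ or $t$. Suppose that $\kur_n$ is a unit for some period which makes the symbols integral, such as the canonical period of \cite{KKS}. Then that period is $\Omega$ up to a unit, and Theorem \ref{thm:main}(1) gives $t=0$ and the main conjecture.

\section{Kato's Euler systems and determinants}\label{sec:kato}
\subsection{Kato's theorems}\label{ss:kato}
Kato's zeta elements depend linearly on a class $\gamma\in V$. We take for $\gamma$ a generator of the eigenline of complex conjugation in $T$ which belongs to the even Dirichlet characters.

\begin{thm}[{\cite[Theorems 12.4--12.6 and \S13]{Kato}}, applied to the twists of $f$]\label{thm:kato}
There are classes $\bz_n\in\rH^1(\Z[1/Npn],T\otimes\Lambda[H_n])$ for $n\in\cN$, with images $z_n\in\rH^1(\Q(\mu_n),T)$, such that:
\begin{enumerate}
\item $\bz_{n\ell}$ projects to $P_\ell(\sigma_\ell^{-1})\bz_n$.
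\item $\exp^*(z_n)=\prod_{q\in\Sigma}P_q(\sigma_q^{-1})\,y_n\cdot\omega_\Omega$ for a basis $\omega_\Omega$ of $\Fil^0\DdR(V)$ independent of $n$.
\item For a character $\chi$ of $G_n$, put $\mathbb H^i_\chi=\rH^i(\Z[1/Npn],V\otimes\chi\otimes\Lambda)$. Then $\mathbb H^2_\chi$ and $\mathbb H^1_\chi/\langle\bz_n\rangle$ are torsion, and $\chr(\mathbb H^2_\chi)$ divides $\chr(\mathbb H^1_\chi/\langle\bz_n\rangle)\cdot\chr\rH^2(\Q_p,V\otimes\chi\otimes\Lambda)$ in $\Lambda[\chi][1/p]$.
\end{enumerate}
\end{thm}

Integrality needs only the irreducibility of $\Tb$; see also \cite{Nak}. Indeed, the cohomology group is then free over $\Lambda$. Kato's integral classes with $c\equiv d\equiv1\pmod{nN}$ show that the rational class $\bz_n$ becomes integral after multiplication by an element of $\Lambda$ prime to $\lambda$, so it is integral. The classes are determined by their interpolation property, and are therefore compatible with twisting $f$ by Dirichlet characters.

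The derivative operator is $D_n=\prod_{\ell\mid n}\sum_{i=0}^{\ell-2}i\sigma_{\eta_\ell}^i$, where $\eta_\ell$ is the chosen primitive root. By (1) and Lemma \ref{lem:aux} with $q=p$, the localizations of $z_n$ above $p$ are \emph{universal norms}: they are corestrictions from every finite unramified extension.

\subsection{Tame deformations}
Let $S\supset\Sigma$ be a finite set of primes and $\Z_S=\Z[1/S]$. Let $R_0$ be $\F$ or $\Lambda/\lambda$, with maximal ideal $\mathfrak m$ and fraction field $\kappa$. Put $M=\Tb\otimes R_0$ and $M'=\mathrm{Hom}_{R_0}(M,R_0(1))$. In this subsection we assume:
\begin{itemize}
\item[(Sc)] some element of $G_{\Q(\mu_p)}$ acts on $M$ by a scalar whose square is not $1$.
\end{itemize}
This is automatic for $R_0=\Lambda/\lambda$.

Let $\ell,\ell'\equiv1\pmod p$ be primes outside $S$ whose Frobenius elements fix no non-zero vector of $\Tb$. The local cohomology of $M$ and $M'$ at these primes vanishes, so adding them to $S$ changes no cohomology group. Let $\xi:G_\Q\to\F_p$ have conductor $\ell\ell'$ and vanish on the decomposition groups at $S$. For $a\in\rH^1(\Z_S,M)$, the cocycle $\xi\cup a$ vanishes on these groups. It thus defines a class with compact support, which pairs with $\rH^1(\Z_S,M')$ by Poitou--Tate duality. Up to sign, $a\mapsto\xi\cup a$ is the connecting map for the deformation of $M$ by $1+x\xi$ over $R_0[x]/x^2$.

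\begin{lem}\label{lem:tame}
Let $\cA\subset\rH^1(\Z_S,M)$ and $\cB\subset\rH^1(\Z_S,M')$ be submodules which are orthogonal under the local pairing at each prime of $S$. There are bilinear forms $B_1,\dots,B_s:\cA\times\cB\to R_0$ with the following properties.
\begin{enumerate}
\item For all $i$ and $j$, there are infinitely many disjoint pairs $\ell,\ell'\equiv1\pmod{p^j}$, with $\xi$ as above, such that $\langle\xi\cup a,b\rangle\equiv B_i(a,b)\pmod{\mathfrak m^j}$ on $\cA\times\cB$.
\item The set of $x\in\overline\kappa^s$ for which $\sum x_iB_i:\cA\otimes\overline\kappa\to(\cB\otimes\overline\kappa)^*$ is not surjective has codimension at least $\rk\cA-\rk\cB+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathfrak G=G_{\Q(\Tb,\mu_{p^\infty})}$, which acts trivially on $M$ and $M'$. For $\sigma,\sigma'\in\mathfrak G$ put
\[
B_{\sigma,\sigma'}(a,b)=\langle a(\sigma),b(\sigma')\rangle-\langle a(\sigma'),b(\sigma)\rangle .
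\]
Choose $B_1,\dots,B_s$ among these forms so that they span all of them over $\kappa$.

(1) Fix $\sigma,\sigma'$ and work modulo $\mathfrak m^j$. Let $a,b$ run over cocycles representing generators of $\cA,\cB$. The class $a\cup b$ is locally trivial. Since $\rH^2(\Z_S,\mu_p)$ injects into the sum of the local groups, $a\cup b=d\epsilon$ for a cochain $\epsilon$. The coboundary formula gives $\epsilon([\sigma,\sigma'])=-B_{\sigma,\sigma'}(a,b)$.

Take a finite Galois extension through which $M/\mathfrak m^j$ and all these cochains factor, and which contains $\mu_{p^j}$ and the $p$-th roots of the primes in $S$. Choose primes in it with Frobenius elements $g[\sigma,\sigma']$ and $g$, where $g$ is as in Lemma \ref{lem:aux}. Let $\ell,\ell'$ be the primes below. Let $\xi_\ell,\xi_{\ell'}$ be the $p$-th power residue characters, normalized by the chosen primes and one fixed $\zeta_p$. The commutator fixes the $p$-th roots of the primes in $S$, so $\xi=\xi_\ell-\xi_{\ell'}$ vanishes on the decomposition groups at $S$.

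At $w\in\{\ell,\ell'\}$ we have $a=da_0$, with the same vector $a_0=(g-1)^{-1}a(g)$. As $\xi\cup a\cup b=-d(\xi\cup\epsilon)$, the cochain description of the Poitou--Tate pairing gives
\[
\langle\xi\cup a,b\rangle=\pm\sum_{w\in\{\ell,\ell'\}}\mathrm{inv}_w\big(\xi\cup(\epsilon-a_0\cup b)\big).
\]
The local cocycle $\epsilon-a_0\cup b$ is unramified. So the sum is, up to a universal sign, the difference of its values at the two Frobenius elements. The values of $a_0\cup b$ agree, and $\epsilon(g[\sigma,\sigma'])-\epsilon(g)=\epsilon([\sigma,\sigma'])$. Replacing $\xi$ by $-\xi$ if necessary, we get (1).

(2) Let $a\in\cA\otimes\overline\kappa$ and $b\in\cB\otimes\overline\kappa$ be non-zero. The element in (Sc) is central in $G_\Q/\mathfrak G$, so $a$ and $b$ have non-zero restrictions to $\mathfrak G$. It also shows that the irreducible modules $M\otimes\overline\kappa$ and $M'\otimes\overline\kappa$ are not isomorphic. The span of the vectors $(a(\sigma),b(\sigma))$, $\sigma\in\mathfrak G$, is stable under $G_\Q$, so it is their whole direct sum. Hence some $B_i(a,b)$ is non-zero.

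Thus, for each $b\neq0$, the condition $\sum x_iB_i(\cdot,b)=0$ imposes $\rk\cA$ independent linear conditions on $x$. The line spanned by $b$ moves in a space of dimension $\rk\cB-1$, and (2) follows.
\end{proof}

\subsection{The defect over group rings}
Put $R_n=\Lambda[G_n]$ and $\cC_n=\RG(\Z[1/Npn],T\otimes R_n)$. Since $p$ is odd and $\rH^0(\Q,\Tb)=0$, this complex is represented by a matrix $D:R_n^{e+1}\to R_n^e$ in degrees $1,2$. A basis of $\det^{-1}\cC_n$ determines the vector $\beta_n\in\ker D=\rH^1(\cC_n)$ of signed maximal minors.

The cone of $\cC_n\to\cC_{n\ell}\otimes R_n$ is given by $1-\Fr_\ell$ on $T(-1)\otimes R_n$, whose determinant is $P_\ell(\sigma_\ell^{-1})$. This identifies $\det^{-1}\cC_{n\ell}\otimes R_n$ with $\det^{-1}\cC_n$. By compactness we can choose compatible bases for all $n$. Then the $\beta_n$ satisfy the relations of Theorem \ref{thm:kato}(1).

\begin{prop}\label{prop:h}
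There are unique $h_n\in R_n$ such that $\bz_n$ has image $h_n\beta_n$ in $\rH^1(\cC_n)$. They are compatible under projection, and $h_1=h$ up to a unit.
\end{prop}
\begin{proof}
As $\rH^2(\cC_n)$ is torsion, there is a unique such $h_n$ in the total quotient ring of $R_n$. The $h_n$ are compatible because $P_\ell(\sigma_\ell^{-1})$ is not a zero divisor. We have $h_1=h$ because $\Lambda\beta_1=\chr(\mathbb H^2)\mathbb H^1$. It remains to prove integrality.

\emph{Step 1: the prime $\lambda$.} Let $\mathfrak p$ be the kernel of $R_n\to\Lambda/\lambda$; it is the radical of $(\lambda)$. Apply Lemma \ref{lem:tame} with $R_0=\Lambda/\lambda$, with $S$ the set of primes dividing $Npn$, and with $\cA=\rH^1(\Z_S,M)$. For $\cB$ take the locally trivial classes, so that $\cB=\mathrm{Hom}(\rH^2(\Z_S,M),R_0)$ and $\rk\cA-\rk\cB=1$.

For each $j$ choose $s$ disjoint pairs of primes as in the lemma, and lift their characters to $\Z/p^j$. This deforms $T\otimes R_n$ over $\mathbf R/((1+x_i)^{p^j}-1)_i$, where $\mathbf R=R_n[[x_1,\dots,x_s]]$. The new Euler factors are units. So the cohomology of the deformation is represented by a matrix $D^{(j)}$ lifting $D$, and Kato's class is a vector in $\ker D^{(j)}$ lifting a unit multiple of $\bz_n$. Lift these matrices and vectors to $\mathbf R$ and pass to a convergent subsequence. We get $D^\infty$ and $\bz^\infty$ over $\mathbf R$ with $D^\infty\bz^\infty=0$. At $x=0$ they reduce to $D$ and to a unit multiple of $\bz_n$.

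Let $\mathfrak q=(\mathfrak p,x_1,\dots,x_s)$. The local ring $\mathbf R_\mathfrak q/\mathfrak p$ has completion $\kappa[[x_1,\dots,x_s]]$. Over it, $D^\infty$ is equivalent to the direct sum of an identity matrix and a matrix with no constant term and with linear term $\pm\sum x_iB_i$. By Lemma \ref{lem:tame}(2), the maximal minors of $D^\infty$ vanish in codimension at least two in $\mathbf R_\mathfrak q/\mathfrak p$. Since $\mathfrak p$ is the radical of a principal ideal, the same is true in the Cohen--Macaulay ring $\mathbf R_\mathfrak q$. By the Hilbert--Burch theorem, the vector of minors generates the kernel of $D^\infty$ over $\mathbf R_\mathfrak q$. Setting $x=0$ gives $h_n\in(R_n)_\mathfrak p$.

\emph{Step 2: the other primes.} Each $\rH^2(\Q_p,V\otimes\chi\otimes\Lambda)$ is a quotient of the coinvariants of $V(-1)$ under $\Gal(\overline\Q_p/\Q_p^\ur\Q_\infty)$, after extension of scalars. So its characteristic ideal divides a distinguished polynomial $Q\in\Lambda$, and it vanishes unless $\chi(p)^d=1$. Here $Q$ and $d$ do not depend on $n$ or $\chi$. Theorem \ref{thm:kato}(3) and Step 1 give $Qh_n\in R_n[1/p]\cap(R_n)_\mathfrak p=R_n$. They also show that $\sigma_p^d-1$ kills the image of $Qh_n$ in $(\Lambda/Q)[G_n]$. These images form a norm system, so they vanish by Lemma \ref{lem:cancel}.
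\end{proof}

\section{The dual exponential map on universal norms}\label{sec:local}
\subsection{A lattice in the de Rham realization}
Let $K$ run over the finite unramified extensions of $\Q_p$. Put $\mathbb H_\ur=\varprojlim\rH^1(K,T)$ and $\mathbb Y=\varprojlim\cO\otimes\cO_K$, with limits under corestriction and trace. By the normal basis theorem, $\mathbb Y$ is free of rank one over $\cO[[\Gal(\Q_p^\ur/\Q_p)]]$.

\begin{prop}\label{prop:lattice}
There is a basis $\omega$ of $\Fil^0\DdR(V)$, unique up to $\cO^\times$, such that $\exp^*/\omega$ maps $\mathbb H_\ur$ into $\mathbb Y$ and the cokernel of $\mathbb H_\ur\to\mathbb Y/\lambda$ is finite.
\end{prop}
\begin{proof}
Uniqueness is clear. Let $\mathfrak t=\DdR(V')/\Fil^0$ and $W'=V'/T'$. By local duality, we must find a lattice $\mathfrak t_0\subset\mathfrak t$ such that
\[
\exp:\Q_p^\ur\otimes\mathfrak t\to\rH^1(\Q_p^\ur,W')
\]
kills $\Z_p^\ur\otimes\mathfrak t_0$ and has finite kernel $\mathcal K$ on $\Z_p^\ur\otimes(\lambda^{-1}\mathfrak t_0/\mathfrak t_0)\simeq\overline\F_p\otimes_{\F_p}\F$. As in Serre's geometric class field theory, we treat the residue field as a variable.

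Let $\bk/\overline\F_p$ be algebraically closed of transcendence degree two, and put $\mathbf K=W(\bk)[1/p]$. The map $\rH^1(\Q_p^\ur,W')\to\rH^1(\mathbf K,W')$ is an inflation, so it is injective. The map $\exp:\mathbf K\otimes\mathfrak t\to\rH^1(\mathbf K,V')$ is the connecting map of an extension of Banach representations of $G_{\mathbf K}$, obtained from the fundamental exact sequence. A continuous linear section gives bounded cocycles. Hence $W(\bk)\otimes\mathfrak t_0$ dies in $\rH^1(\mathbf K,W')$ for small $\mathfrak t_0$. Not all of $\mathbf K\otimes\mathfrak t$ dies, because $\ker(\exp)$ has finite dimension over $\Q_p$ and $\rH^1(\mathbf K,T')$ modulo torsion is $p$-adically separated. Let $\mathfrak t_0$ be the largest lattice which dies. We obtain a \emph{non-zero} homomorphism
\[
\varepsilon:\bk\otimes\F\to Y:=\rH^1(\mathbf K,W')[\lambda]
\]
which commutes with $\mathfrak A=\mathrm{Aut}(\bk/\overline\F_p)$ and vanishes on $\mathcal K$. Suppose that $\mathcal K$ is infinite.

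First, $\mathcal K$ is Zariski dense. It is stable under $\F$ and under the Frobenius $\phi$. So its closure is a subgroup cut out by additive polynomials over $\F_p$, and these form an $\F[\phi]$-submodule of the free module $\mathrm{Hom}(\F,\F_p)[\phi]$ of rank one. If this submodule were non-zero, a non-zero polynomial in $\phi$ would kill $\mathcal K$, and $\mathcal K$ would be finite.

Second, every $\mathfrak A$-equivariant additive map $\bk\to\bk$ is an additive polynomial in some $x^{1/p^i}$. Indeed, its value at a transcendental $x$ lies in the perfect closure of $\overline\F_p(x)$. The resulting rational function does not depend on $x$, and it is additive, so it is a polynomial. The formula extends to all of $\bk$ by additivity. Hence an equivariant additive map $\bk\otimes\F\to\bk$ which kills $\mathcal K$ is zero.

Third, $Y$ has a finite $\mathfrak A$-stable filtration whose graded pieces embed equivariantly in $\bk$. To see this, let $\mathbf K'/\mathbf K$ be the splitting field of $T'/\lambda$ and $\mu_p$. The unit filtration of $\mathbf K'^\times/p$ is finite, with graded pieces $\bk$ and $\F_p$. The restriction map from $\rH^1(\mathbf K,T'/\lambda)$ to a power of $\mathbf K'^\times/p$ has finite kernel, and $Y$ is a quotient of $\rH^1(\mathbf K,T'/\lambda)$ by a finite subgroup. Both finite groups are fixed by $\mathfrak A$. Finally, the quotient of $\bk$ by a finite subgroup of $\overline\F_p$ is again $\bk$, via an additive polynomial.

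Induction along the filtration now gives $\varepsilon=0$, a contradiction.
\end{proof}

Twisting $T$ by a character which is unramified at $p$ twists $\mathbb H_\ur$ and $\mathbb Y$ in the same way. So the normalization of $\exp^*$ by $\omega$ is compatible with such twists.

\subsection{Local complexes}\label{ss:local}
For $q\in\Sigma$, let $A=\cO[[X]]$ be the Iwasawa algebra of the unramified $\Z_p$-extension of $\Q_q$, with $1+X=\Fr_q$. Choose a basis of $\mathbb Y$. Proposition \ref{prop:lattice} gives a map
\[
\cE:\rH^1(\Q_p,T\otimes A)\to A
\]
whose image $\mathfrak a$ is not contained in $\lambda A$. The map $\exp$ commutes with restriction to the completion of $\Q_p^\ur$, where unramified coefficients become trivial. So, by duality, $\cE$ specializes to the dual exponential map of $V\otimes A/J$ whenever $A/J$ is finite and free over $\cO$.

Put $\mathbf U_p=\ker\cE$, and $\mathbf U_q=\rH^1(\Q_q,T\otimes A)$ for $q\neq p$. Since $\rH^1_g=\ker(\exp^*)$ at $p$, the image of $\mathbf U_q$ in $\rH^1(\Q_q,T)$ is $U_q$. As $\rH^0(\Q_q,T\otimes A)=0$, we can define
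\[
\cL_q=\mathrm{Cone}\big(\mathbf U_q[-1]\to\RG(\Q_q,T\otimes A)\big).
\]
Its $\rH^1$ is $\mathfrak a$ if $q=p$ and zero otherwise. Its $\rH^2$ is the torsion module $\rH^2(\Q_q,T\otimes A)$. So $\cL_q$ is represented by finite free $A$-modules in degrees $0,1,2$. Using $\cE$ when $q=p$, we regard $\det^{-1}\cL_q$ as a fractional ideal of $A$.

\begin{lem}\label{lem:local}\hfill
\begin{enumerate}
\item $\det^{-1}\cL_q$ is generated by $P_q^0((1+X)^{-1})$.
\item $U_q$ has finite index in $\rH^1_f(\Q_q,T)$, and the quotient $\Phi_q$ is the torsion submodule of $\rH^1(\cL_q\otimes A/X)$.
\end{enumerate}
\end{lem}
\begin{proof}
The module $\rH^2(\Q_q,T\otimes A)$ consists of the coinvariants of $T(-1)\otimes A$, so it is finitely generated over $\cO$. For $q\neq p$ this description gives (1). For $q=p$, both sides of (1) are trivial at $(\lambda)$. Let $\mathfrak p$ be another prime of height one and $V_j=V\otimes A/\mathfrak p^j$, with Tate dual $V_j'$. The dual of the Bloch--Kato sequence \cite[Corollary 3.8.4]{BK} is the exact sequence
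\[
\rH^1(\Q_p,V_j)\xrightarrow{\exp^*}\Fil^0\DdR(V_j)\to\big(\Dcr(V_j')^{\varphi=1}\big)^*\to\rH^2(\Q_p,V_j)\to0.
\]
For large $j$ the third term has length $\mathrm{ord}_\mathfrak pP_p((1+X)^{-1})$. Passing to the inverse limit, this number is the sum of the lengths of $A/\mathfrak a$ and $\rH^2(\Q_p,T\otimes A)$ at $\mathfrak p$. This proves (1).

We have $\rH^1(\cL_q\otimes A/X)=\rH^1(\Q_q,T)/U_q$. For $q\neq p$, $U_q$ is the unramified subgroup, and (2) follows. Let $q=p$ and $\mathfrak p=(X)$. A class in $U_p$ lifts to $\rH^1_g(\Q_p,V_j)$ for all $j$. The quotient $\rH^1_g/\rH^1_f$ for $V_j$ is dual to $\Dcr(V'_j)/(1-\varphi)$, which has bounded length. The dual of $V_j\to V$ is multiplication by $X^{j-1}$, so $V_j\to V$ is zero on this quotient for large $j$. Thus $U_p\subset\rH^1_f(\Q_p,T)$. Since $\rH^0(\cL_p\otimes A/X)=\mathfrak a[X]=0$, the Euler characteristic shows that $\rH^1(\Q_p,T)/U_p$ has rank $1+\dim\rH^2(\Q_p,V)$. This is also the rank of $\rH^1/\rH^1_f$.
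\end{proof}

Let $A'$ be one of the discrete valuation rings $A/X$ and $A/\lambda$. Then $\cL_q\otimes A'$ has no $\rH^0$. Its \textbf{saturation} is the cone of $\rH^1(\cL_q\otimes A')_{\mathrm{tors}}[-1]\to\cL_q\otimes A'$. Over any Artinian quotient of $A'$, the saturation has no $\rH^0$, and local Galois cohomology maps onto its $\rH^1$ and bijectively to its $\rH^2$. So it defines an ordinary local condition, namely the kernel on $\rH^1$. For $A'=\cO$ and the quotient $\cO/\lambda^m$, this condition is the image of $\rH^1_f(\Q_q,T)$.

\section{From Kato's Euler systems to modular symbols}\label{sec:symbols}
\subsection{The determinant formula}
Make $\cO[G_n]$ an $A$-algebra by $1+X\mapsto\sigma_q$, and put
\[
\cS_n=\mathrm{Cone}\Big(\cC_n\otimes\cO[G_n]\to\bigoplus_{q\in\Sigma}\cL_q\otimes_A\cO[G_n]\Big)[-1].
\]
Since $\rH^0(\Q,T'/\lambda)=0$, the global $\rH^2$ maps onto the sum of the local $\rH^2$ at the primes dividing $Npn$. So $\cS_n\otimes\F$ has cohomology only in degrees $1$ and $2$. Its Euler characteristic is zero, so $\cS_n$ is represented by a square matrix. The chosen basis of $\det^{-1}\cC_n$ and the generators in Lemma \ref{lem:local}(1) normalize its determinant $\Delta_n\in\cO[G_n]$. The $\Delta_n$ satisfy the same norm relations as the $\beta_n$.

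Define $c_f\in L^\times$ by
\begin{equation}\label{eq:c}
\exp^*(z_n)/\omega=c_f\prod_{q\in\Sigma}P_q^0(\sigma_q^{-1})\,y_n .
\end{equation}
The basis of $\mathbb Y$ gives bases, compatible under trace, of the free modules $(\cO\otimes\Z[\mu_n])\otimes_{\cO[H_n]}\cO[G_n]$. Let $\theta_n\in\cO[G_n]$ be the coordinate of $y_n$. It is a unit multiple of the image of $\Theta_n$. The Hecke relations show that $y_n$, and hence $\theta_n$, satisfies the norm relations as well. From now on $h_n$ denotes its image in $\cO[G_n]$.

\begin{prop}\label{prop:det}
We have $c_f\theta_n=h_n\Delta_n$ for all $n\in\cN$.
\end{prop}
\begin{proof}
Specialize at a character of $G_n$ at which no $P_q(\sigma_q^{-1})$ with $q\in\Sigma$ vanishes, and invert $p$. Then $\cL_q$ becomes acyclic for $q\neq p$, and $\exp^*$ identifies $\cL_p$ with a line in degree one. Expanding the determinant along the row given by $\exp^*$, we get $\cE(\beta_n)=\prod_qP_q^0(\sigma_q^{-1})\Delta_n$ at this character; we fix the sign of $\Delta_n$ by this rule. By Proposition \ref{prop:h} and \eqref{eq:c}, the two sides of the proposition agree at this character. So their difference is killed by $\prod_q(\sigma_q^d-1)$ for some $d$ independent of $n$. A fixed multiple of the difference is a norm system, and Lemma \ref{lem:cancel} applies.
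\end{proof}

\begin{thm}\label{thm:period}
The constant $c_f$ is a unit.
\end{thm}

The rest of this section proves Theorem \ref{thm:period}.

\subsection{The Hodge--Tate map near the cusp}
In this subsection $r=1$. Let $f^\Sigma=\sum_{(n,Np)=1}a_n\mathsf q^n$, and let $N'$ be a multiple of $4Np$ such that $f^\Sigma$ has level $N'$. Let $Y_s/\Q$ classify elliptic curves $E$ with an embedding $\mu_{N'p^s}\hookrightarrow E$. The Atkin--Lehner isomorphism and the degeneracy maps give an embedding
\[
V\subset\rH^1\big(Y_{0,\overline\Q},\mathrm{Sym}^{k-2}(T_pE)(1)\big)\otimes L,
\]
compatible with the Betti and de Rham realizations. Under it, $\Fil^0\DdR(V)$ is spanned by $\omega^\Sigma=f^\Sigma(\mathsf q)(d\mathsf t/\mathsf t)^{k-2}d\mathsf q/\mathsf q$, where $\mathsf t$ is the coordinate on the Tate curve.

On $Y_s$ there is a quotient map $\mathrm{pr}:E[p^s]\to E[p^s]/\mu_{p^s}=\Z/p^s$. Its $(k-2)$-th power induces a $G_\Q$-equivariant map
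\[
V\to\mathbf H[1/p],\qquad\mathbf H=\varprojlim_i\varinjlim_s\rH^1(Y_{s,\overline\Q},\cO(1)/p^i).
\]
Let $T^0\subset V$ be the inverse image of the torsion-free module $\mathbf H$.

Put $C=\mathbb C_p$ and choose $\varpi\in\Q_p(\mu_p)$ with $\varpi^{p-1}=-p$. Write the Hodge--Tate projection $V\to\Fil^0\DdR(V)\otimes_{\Q_p}C$ as $x\mapsto\eta(x)\omega^\Sigma$. The map $\eta:V\to L\otimes_{\Q_p}C$ is non-zero and $G_{\Q_p}$-equivariant. We use the standard local description of this projection (\cite{Fal}, \cite[\S3.3]{Sch}; see \cite{Niz} for the agreement of comparison isomorphisms). It commutes with restriction to rigid open subsets. Up to sign, it is the composite of the Hodge--Tate map of $E$ on the coefficients and the map on $\rH^1$ which sends the Kummer class of a unit $G$ to $dG/G$. On the Tate curve, the Hodge--Tate map of $E$ is $\mathrm{pr}\cdot d\mathsf t/\mathsf t$.

\begin{lem}\label{lem:HT}
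We have $\eta(T^0)\subset\cO\otimes_{\Z_p}\varpi\cO_C$.
\end{lem}
\begin{proof}
Let $x\in T^0$, and let $\eta_1(x)\in C$ be one coordinate of $\eta(x)$ in a $\Z_p$-basis of $\cO$. Take $\rho\in C$ with $0<|\rho|<1$. The Tate curve with $\mathsf q=\rho w$ maps the circle $\mathcal U=\{|w|=1\}$ compatibly to all $Y_s$. So the same coordinate of $x$ gives a class in $\rH^1(\mathcal U,\Z_p(1))$, the $p$-adic completion of the group of units on $\mathcal U$. Its logarithmic derivative $\sum c_nw^n\,dw/w$ has $c_1=\pm\rho\,\eta_1(x)$, and $c_n=0$ for $p\mid n$.

Every unit on $\mathcal U$ is a monomial times $G_+(w)G_-(w^{-1})$ with $G_\pm\in1+w\cO_C[[w]]$. For the coefficients $c_n$ of its logarithmic derivative, the series $\exp(\sum_{j\geq0}c_{p^j}w^{p^j}/p^j)$ is the $p$-typical component of $G_+$, so it has coefficients in $\cO_C$. This property passes to limits. In our case it says that $c_1^n/n!\in\cO_C$ for all $n$, so $|c_1|\leq|\varpi|$. Now let $|\rho|\to1$.
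\end{proof}

In particular $T^0\neq V$, so $T^0$ is a stable lattice. All stable lattices are homothetic, and we take $T=T^0$.

\begin{lem}\label{lem:int}
The map $\exp^*/\omega^\Sigma$ sends $\mathbb H_\ur$ into $\mathbb Y$.
\end{lem}
\begin{proof}
Let $K/\Q_p$ be finite and unramified, and put $F=K(\mu_p)$. By \cite{Tate}, a continuous cocycle $c:G_F\to C$ is cohomologous to $y(c)\log\cyc$ for a unique $y(c)\in F$. This element does not change when $K$ is enlarged. For $z\in\rH^1(K,T)$, the coordinates of $\exp^*(z)/\omega^\Sigma$ are, up to sign, the elements $y(\eta_1\circ z)$ \cite[Chapter II, \S1.2]{KatoL}. We need two estimates.

(a) \emph{If $c$ has values in the maximal ideal of $\cO_C$, then $y(c)\in p^{-1}\cO_F$.} The values lie in $p^\epsilon\cO_C$ for some $\epsilon>0$, and $p^\epsilon$ kills $\rH^1(F(\mu_{p^\infty}),\cO_C)$. So $c$ is cohomologous to a cocycle of $\Gal(F(\mu_{p^\infty})/F)$ with values in the completion of $\cO_F[\mu_{p^\infty}]$. The normalized trace maps this ring to $\cO_F$, and $\log\cyc(G_F)=p\Z_p$.

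(b) \emph{If $c:G_F\to\Z_p$ is a homomorphism, then $y(c)\in p^{-1}\cO_F+(p\varpi)^{-1}\Z_p$.} By the duality of $\exp$ and $\exp^*$ for $\Z_p(1)$ and $\Z_p$, the element $y(c)$ lies in the trace dual of $\log\cO_F^\times$. We have $\log(1+\varpi^2\cO_F)=\varpi^2\cO_F$ and $\log(1+\varpi x)\equiv\varpi(x-x^p)\pmod{\varpi^2}$. So $\log\cO_F^\times$ consists of the $\varpi x$ such that the residue of $x$ has trace zero in $\F_p$. Its dual is the stated lattice.

The values of $\varpi^{-1}\eta_1$ on $T$ lie in $\cO_C$, and their residues lie in a finite field $\F_1$. Enlarge $K$ so that it contains $W(\F_1)$. Then the reduction of $c=\varpi^{-1}\eta_1\circ z$ is a homomorphism $G_F\to\F_1$. The obstruction to lifting it to $W(\F_1)$ lies in $\rH^2(F,\Z_p)\otimes W(\F_1)$. As $\rH^2(F,\Z_p)$ is dual to $\mu_p$, the obstruction dies in the unramified extension of degree $p$. Apply (b) to a lift and (a) to the difference. Since $y(\eta_1\circ z)$ is unramified over $\Q_p$, we get
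\[
y(\eta_1\circ z)\in\Z_p^\ur+p^{-1}W(\F_1)
\]
for all $K$ and $z$. The trace from an unramified extension of degree $p$ of a field containing $W(\F_1)$ makes such elements integral. The lemma follows.
\end{proof}

The next proof uses Dirichlet's theorem in the manner of Ash and Stevens \cite{AS}.

\begin{prop}\label{prop:twist}
There are a prime $\ell_0\equiv-1\pmod{4Np}$ and an even character $\chi\neq1$ modulo $\ell_0$ such that the defect of $f\otimes\chi$ at $r=1$ is a unit.
\end{prop}
\begin{proof}
Let $\gamma\in T$ be the generator of \S\ref{ss:kato}. Apply $\mathrm{pr}^{k-2}$ to the modular symbol of $\gamma$, and let $\phi(x)\in L$ be the resulting value on the path from $x$ to $i\infty$. The function $\phi$ is even and has period $1$. The same operation on $\omega^\Sigma$ gives $\pm(2\pi i)^{k-2}L(f^\Sigma,x,1)$. Kato's normalization \cite[Theorem 12.5(1)]{Kato} is that the period map sends the $\chi$-component of $\exp^*(z_n)$ to $(2\pi i)^{k-2}L(f^\Sigma,\chi,1)\gamma$, for even $\chi$ modulo $n$. In terms of $\phi$ this reads
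\begin{equation}\label{eq:phi}
\exp^*(z_n)/\omega^\Sigma=\pm\frac1n\sum_{a\in\Z/n\Z}\phi(a/n)\otimes\zeta_n^{-a}.
\end{equation}

For large $s$, the map $\alpha\mapsto\phi(\alpha0)-\phi(0)$ is a homomorphism $\Gamma_1(N'p^s)\to L/\lambda\cO$. It is non-zero because $\gamma\notin\lambda T^0$. It kills the upper and the lower unipotent matrices. Choose $\alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ outside its kernel. Multiplying on the right by an upper unipotent matrix, we may assume that $\ell_0=-d$ is a prime. The matrix
\[
\begin{pmatrix}a&1\\ad-1&d\end{pmatrix}=\begin{pmatrix}1&0\\d-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a-1&1\end{pmatrix}
\]
lies in the kernel. Hence $\phi(b/d)\not\equiv\phi(1/d)\pmod\lambda$.

So \eqref{eq:phi} for $n=\ell_0$ is not invariant under $H_{\ell_0}$ modulo $\lambda$. This group has order prime to $p$, so the component at some even $\chi\neq1$ is indivisible by $\lambda$. By Lemma \ref{lem:int} and Proposition \ref{prop:lattice}, $\exp^*/\omega^\Sigma$ is an $\cO$-multiple of $\exp^*/\omega$. The latter is integral on $z_{\ell_0}$, which is a universal norm. Therefore $\cE(z_1)$ is a unit for the form $f\otimes\chi$. By \eqref{eq:c} and Proposition \ref{prop:det} for that form, this unit is divisible by the value of its defect at $\mathbf 1$.
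\end{proof}

\subsection{Proof of Theorem \ref{thm:period}}\label{ss:period}
Now let $r$ be arbitrary. The left side of \eqref{eq:c} is integral because $z_n$ is a universal norm. If $c_f\notin\cO$, then $\prod_qP_q^0(\sigma_q^{-1})$ kills every $y_n$ modulo $\lambda$. By Lemma \ref{lem:cancel} all $y_n$ would be divisible by $\lambda$. So $c_f\in\cO$, and it suffices to find $n$ for which $\exp^*(z_n)/\omega$ is indivisible by $\lambda$.

Let $\omega_p$ be the Teichm\"uller character. Apply Proposition \ref{prop:twist} to the newform $f\otimes\omega_p^{1-r}$, obtaining $\ell_0$ and $\chi$. The defects of $(f\otimes\chi,r)$ and $(f\otimes\chi\omega_p^{1-r},1)$ differ by the automorphism of $\Lambda$ which twists by $(\cyc\omega_p^{-1})^{1-r}$. So the defect of $(f\otimes\chi,r)$ is a unit. Kato's classes for $f\otimes\chi$ are components of the $z_{n\ell_0}$, so we may replace $f$ by $f\otimes\chi$. Then all $h_n$ are units. Moreover $\chi$ has odd order prime to $p$, so inertia at $\ell_0$ gives (Sc) for $R_0=\F$.

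By \eqref{eq:c}, Proposition \ref{prop:det} and Lemma \ref{lem:cancel}, it remains to show that some $\Delta_n$ is non-zero modulo $\lambda$. In $\cS_n\otimes\F[G_n]$, replace each $\cL_q\otimes A/\lambda$ by its saturation. Call the resulting complex $\cS_n^\flat$ and its determinant $\Delta_n^\flat$. With the induced bases, the $\Delta_n^\flat$ form a norm system and
\[
\Delta_n\equiv\prod_{q\in\Sigma}(\sigma_q-1)^{e_q}\cdot\Delta_n^\flat\pmod\lambda,
\]
where $e_q$ is the length of the torsion removed at $q$. By Lemma \ref{lem:cancel} again, it suffices to find $n$ with $\Delta_n^\flat\neq0$.

By \S\ref{ss:local} and Poitou--Tate duality, $\rH^1(\cS_1^\flat)$ is a Selmer group $\cA\subset\rH^1(\Z_\Sigma,\Tb)$, and $\rH^2(\cS_1^\flat)$ is dual to the dual Selmer group $\cB$. They have the same dimension $e$. Apply Lemma \ref{lem:tame} with $p^j>e$, and let $n$ be the product of $s$ disjoint pairs of primes which it provides. Over the quotient $\F[x_1,\dots,x_s]/(x_i^{p^j})_i$ of $\F[G_n]$, the complex $\cS_n^\flat$ is represented by an $e\times e$ matrix with no constant term and with linear term $\pm\sum x_iB_i$. By Lemma \ref{lem:tame}(2), $\det(\sum x_iB_i)$ is a non-zero form of degree $e$. Hence $\Delta_n^\flat\neq0$.\qed

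\section{Kurihara numbers and the proof of Theorem \ref{thm:main}}\label{sec:proof}
We have $h\in\Lambda$ by Proposition \ref{prop:h}. Let $n\in\cN_m$ have $\nu$ prime factors. Put
\[
\cO_m=\cO/\lambda^m,\qquad\mathfrak B=\cO_m[x_\ell:\ell\mid n]/(x_\ell^2)_\ell,\qquad I=(x_\ell)_\ell.
\]
Then $I^\nu$ is generated by $\prod x_\ell$, and $I^{\nu+1}=0$. Map $\cO[G_n]$ to $\mathfrak B$ by $\sigma_a\mapsto\prod_\ell(1+x_\ell\log_\ell a)$. Since $p$ is odd, each $\mathrm N_\ell$ maps to zero. By \eqref{eq:theta}, the coefficient of $\prod x_\ell$ in the image of $\Theta_n$ is $\kur_n$.

\subsection{The leading term}
For $\ell\mid n$, choose a Frobenius element which fixes $\mu_\ell$. It acts on $T/\lambda^m$ by a matrix $\tau_\ell$ of trace $2$ and determinant $1$. So $E_\ell=\tau_\ell-1$ has square zero and adjugate $-E_\ell$. On $T\otimes\mathfrak B$ it acts by $F_\ell=(1+y)\tau_\ell$ with $y\in I$, and $\det(F_\ell-1)=y^2\in I^2$. A generator of tame inertia acts by $1+x_\ell$, and $\sum_{i=0}^{\ell-1}(1+x_\ell)^i=1$. Hence $\RG(\Q_\ell,T\otimes\mathfrak B)$ is the Koszul complex
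\[
\mathfrak B^2\to\mathfrak B^2\oplus\mathfrak B^2\to\mathfrak B^2,\qquad w\mapsto(x_\ell w,(F_\ell-1)w),\qquad(s,u)\mapsto(F_\ell-1)s-x_\ell u.
\]
Here $s$ and $u$ are the values of a cocycle on inertia and on Frobenius.

Represent $\cS_n\otimes\mathfrak B$ by $[P^1\to P^2]$, with a chain map to the sum of these Koszul complexes. The map is surjective on $\rH^2$. After adding an acyclic summand we may assume that it is surjective in degree two. The rows of $P^1\to P^2$ then consist of the two coordinates of $(F_\ell-1)s_\ell-x_\ell u_\ell$ for each $\ell$, and a set $\mathsf M$ of other rows. Modulo $I^2$, the exterior product of the two rows at $\ell$ is $x_\ell\mathsf w_\ell$, where
\[
\mathsf w_\ell=s_{\ell,1}\wedge(E_\ell u_\ell)_2-s_{\ell,2}\wedge(E_\ell u_\ell)_1.
\]
So, up to a unit, $\Delta_n$ maps to $d_n\prod x_\ell$, where $d_n\in\cO_m$ is the value of $\bigwedge\mathsf M\wedge\bigwedge_\ell\mathsf w_\ell$ at $x=0$. Proposition \ref{prop:det} and Theorem \ref{thm:period} give
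\begin{equation}\label{eq:delta}
\kur_n=(\text{unit})\cdot h(\mathbf 1)\cdot d_n.
\end{equation}

\subsection{Proof of (1)}
We work at $x=0$. By Lemma \ref{lem:local}(2), $\bigoplus_q\rH^0(\cL_q\otimes\cO_m)=\bigoplus_q\Phi_q[\lambda^m]$. This module has length at least $\min\{m,t\}$. It injects into $\rH^1(\cS_n\otimes\cO_m)\subset P^1\otimes\cO_m$ and dies in global cohomology. Its elements therefore localize at $\ell$ to coboundaries $(0,E_\ell w)$, so they are killed by $\mathsf M$, $s_\ell$ and $E_\ell u_\ell$. Thus $d_n$ is a sum of determinants of square matrices whose kernels contain this module. A square matrix over $\cO_m$ with kernel of length $e$ has determinant of valuation $\min\{m,e\}$. Hence $\lambda^t\mid d_n$, which proves the inequality.

Let $n$ be regular. We may choose bases with $E_\ell=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, so that $\mathsf w_\ell=-s_{\ell,2}\wedge u_{\ell,2}$. A local class vanishes over $\Q_\ell(\mu_\ell)$ exactly when $u_{\ell,2}=0$. So $\pm d_n$ is the determinant of
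\[
\cS(n)=\mathrm{Cone}\Big(\cS_n\otimes\cO_m\to\bigoplus_{\ell\mid n}\big(\cO_m[-1]\oplus\cO_m[-2]\big)\Big)[-1],
\]
where the maps are $u_{\ell,2}$ and the projection to $\rH^2(\Q_\ell,T/\lambda^m)$. Replace each $\cL_q\otimes A/X$ by its saturation, and call the new complex $\cS^\sharp(n)$. It is again represented by a square matrix, and $\rH^1(\cS^\sharp(n))=\Sel_n(T/\lambda^m)$ by \S\ref{ss:local}. There is an exact triangle
\[
\bigoplus_q\Phi_q\otimes^{\mathbf L}\cO_m[-2]\to\cS(n)\to\cS^\sharp(n),
\]
whose first term has determinant $\lambda^t$. Hence $v(d_n)=\min\{m,\,t+\len\Sel_n(T/\lambda^m)\}$. Now use \eqref{eq:delta}.\qed

\subsection{Proof of (2) and (3)}
We follow the Chebotarev argument of \cite[\S\S3.6 and 4.1]{MR}. The complex $\cS^\sharp(n)$ shows that $\Sel_n(\Tb)$ and its dual Selmer group have the same dimension. It also shows that $\Sel_n(T/\lambda^m)=0$ if $\Sel_n(\Tb)=0$. So it suffices, when $\Sel_n(\Tb)\neq0$, to find a regular Kolyvagin prime $\ell\nmid n$ of level $m$ which lowers its dimension by one.

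Let $F$ be the splitting field of $T/\lambda^m$ and $\cO_m(1)$. Let $\tau\in G_\Q$ be a Frobenius element of the given regular prime. The conjugates of $\tau$ generate a subgroup of $\mathrm{SL}(\Tb)$ which is irreducible, since a common fixed line would be stable under $G_\Q$. By Dickson's classification this subgroup has even order, so it contains $-1$. A $p$-power of a lift of $-1$ is central in $\Gal(F/\Q)$ and acts by $-1$ on $\Tb$ and $T'/\lambda$. So restriction to $G_F$ is injective on $\rH^1$ for both modules.

Choose non-zero classes $c$ and $c'$ in $\Sel_n(\Tb)$ and in its dual Selmer group. The values of $c$ on $G_F$ span $\Tb$. Thus the $\sigma\in G_F$ with $c(\tau\sigma)\in(\tau-1)\Tb$ form at most one coset of a subgroup of index at least $p$. The same holds for $c'$. Since $p\geq3$, some $\sigma$ avoids both cosets. A prime $\ell$ with Frobenius close to $\tau\sigma$ is regular of level $m$, and both classes have non-zero localizations at $\ell$.

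By global reciprocity against $c'$, removing the condition at $\ell$ does not enlarge $\Sel_n(\Tb)$. So $\Sel_{n\ell}(\Tb)$ is the kernel of localization at $\ell$ on $\Sel_n(\Tb)$, which has codimension one. This proves (2). An element $h\in\Lambda$ is a unit if and only if $h(\mathbf 1)$ is. So (3) follows from (1) and (2).\qed

\subsection{Proof of (4)}
Take $m=1$. By (1), $t=0$ and $h_n$ is a unit. Multiplication by $D_n$ on $\F[H_n]$ factors as $\F[H_n]\twoheadrightarrow\mathfrak B\hookrightarrow\F[H_n]$. After tensoring with $\Tb$, the second map is injective on $\rH^1$, because $\Tb$ has no invariants over $\Q(\mu_n)$. So $D_nz_n$ is indivisible if and only if $\beta_n$ is non-zero in $\rH^1(\cC_n\otimes\mathfrak B)$.

The group $\rH^0(\Q_q,T'/\lambda)$ is dual to $\rH^2(\Q_q,\Tb)$. If it is non-zero for some $q\in\Sigma$, then $\dim\rH^2(\cC_n\otimes\F)\geq\nu+1$. So the maximal minors lie in $I^{\nu+1}=0$.

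If these groups all vanish, then $\cL_q=0$ for $q\neq p$ and $\cL_p=\mathfrak a[-1]$. As $t_p=0$, we have $\mathfrak a/X\mathfrak a\simeq\cO$, so $\mathfrak a$ is free. Thus $\cS_n$ is obtained from $\cC_n\otimes\cO[G_n]$ by adding one row, and $\Delta_n$ is the value of a linear form on $\beta_n$. The image of $\Delta_n$ in $\mathfrak B$ is non-zero, so the same holds for $\beta_n$.\qed

\section{Examples}\label{sec:examples}
\subsection{Elliptic curves}
Let $T=T_pE$. Then $\rH^1_g(K,T)$ is the $p$-adic completion of $E(K)$. In unramified extensions the norm is surjective on the points of the identity component of the N\'eron model \cite[\S4]{Maz}, and it eventually kills the component group. So $t_q=v(c_q)$ for every $q$, including $q=p$, where $c_q$ is the Tamagawa number. Corollary \ref{cor} thus recovers the equivalence of \cite{CS}. It extends that equivalence to $p=3$ when the $3$-adic representation is surjective.

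\subsection{Weight two at a good prime}
If $k=2$ and $p\nmid N$, the same argument for the abelian variety of $f$ gives $t_p=0$. So $t$ is the sum of the usual Tamagawa exponents at the primes dividing $N$, for every character $\psi$. Anomalous primes contribute nothing.

\subsection{A good prime with $t_p>0$}
Suppose that $p\nmid N$ and that $f$ is ordinary, with unit root $\alpha$. Assume that $r>1$, $r\equiv1$ and $k\not\equiv2\pmod{p-1}$. Over $\Q_p$ there is an exact sequence $0\to T^+\to T\to T^-\to0$. Here $T^-$ is the twist by $\cyc^{1-r}$ of the unramified character $\Fr_p\mapsto\alpha$, and inertia acts on $T^+$ by $\cyc^{k-r}$.

For unramified $K$ we have $\rH^2(K,T^+)=0$. So $\rH^1_g(K,T)$ is an extension of $\rH^0(K,T^-\otimes L/\cO)$ by $\rH^1(K,T^+)$. The quotient has bounded order and dies under corestriction, while corestriction is surjective on the subgroup. Hence
\[
t_p=\len_\cO\rH^0(\Q_p,T^-\otimes L/\cO)=\min\{v(\alpha-1),\ v(p(r-1))\}.
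\]
If $a_p\equiv1\pmod\lambda$, then every Kurihara number of $f$ at $r$ is divisible by $\lambda$, whatever the Tamagawa exponents at the primes dividing $N$ may be. So the term $t_p$ cannot be omitted in higher weight, even at a good prime.

\end{document}
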